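\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Strictly singular non-compact operators]{A short construction of strictly singular non-compact operators on a class of HI spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Manoussakis and Pelczar-Barwacz on strictly singular non-compact operators on spaces built on mixed Tsirelson spaces. It covers both the families $(\mS_n)$ and $(\mA_n)$, under weaker assumptions on the weights, and proceeds by finding a $c_0^\omega$-spreading model, respectively a $c_0$-spreading model, in the dual of the mixed Tsirelson space.
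\end{abstract}
\maketitle

\section*{Introduction}

Every operator on the hereditarily indecomposable (HI) space of W.T. Gowers and B. Maurey \cite{GM} differs from a multiple of the identity by a strictly singular operator. The difference need not be compact. This was shown by Gowers \cite{Go} for operators defined on a subspace, and by G. Androulakis and Th. Schlumprecht \cite{AS} for operators on the whole space. A space on which the difference is always compact was found later by S.A. Argyros and R. Haydon \cite{AH}. I. Gasparis \cite{Ga} obtained strictly singular non-compact operators on certain asymptotic $\ell_1$ HI spaces from $c_0^\omega$-spreading models in their duals, and Argyros, I. Deliyanni and A. Tolias \cite{ADT} used $c_0$-spreading models in a similar way.

A. Manoussakis and A. Pelczar-Barwacz \cite{MP} constructed such operators on a whole class of spaces $X_D$, including HI spaces, built on regular mixed Tsirelson spaces $X=T[(\mF_n,\theta_n)_n]$. Their theorem applies when
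\begin{enumerate}
\item[(S)] $\mF_n=\mS_n$ and there is $c>0$ with $\liminf_n\theta_{n+k}/\theta_n>c$ for all $k$, or
\item[(A)] $\mF_n=\mA_n$ and $n^a\theta_n\to\infty$ for all $a>0$.
\end{enumerate}
They doubted that the spreading models needed for Gasparis' method exist in this generality. They worked instead with functionals that behave like the basis of $c_0$ up to an error term, and proved seminormalization by a basic inequality for periodic rapidly increasing sequences. Their later treatment of Schlumprecht space \cite{MP2} relies on the same estimate.

We show that the spreading models do exist, and that they are easier to construct than their substitutes. This gives a short proof of the theorem in both cases (Theorem \ref{main}). In (S) the lower limit may be replaced by the upper limit. The resulting condition is the one under which D. Leung and W.K. Tang \cite{LT} found $\ell_1^\omega$-spreading models in $X$, and it holds whenever $\theta_n^{1/n}\to1$.

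We keep two ideas of \cite{MP}: a fixed tree of weights, which goes back to \cite{AS}, and the periodic repetition of $M$ types of vectors in an average. In \cite{MP} the period $M$ exceeds the fourth power of the reciprocal of the weight. Here \emph{the period equals the reciprocal of the weight}, so that the vectors and functionals have the form
$$
x=\sum_p a_p\sum_{j=1}^M x_{p,j},\qquad f=\frac1M\sum_{j=1}^M\sum_p f_{p,j},\qquad \sum_pa_p=1 .
$$
Thus $f$ is a convex combination of $M$ functionals, each made of pieces of a single type. Convex combinations can be iterated without loss, and no error term appears. The second change is in the estimate of $\|x\|$. We cut a norming functional once, at a prescribed order, and then use the triangle inequality for a scale of equivalent norms. No basic inequality is needed.

Interlaced averages were used by D. Kutzarova and P.K. Lin \cite{KL} to find an $\ell_1$-spreading model in Schlumprecht space \cite{S}. A $c_0$-spreading model in its dual is announced in the preprint \cite{BS} of K. Beanland and F. Sanacory, where the device of giving a functional a slightly smaller weight than necessary, used below, also appears. The last step in the proof of \cite[Proposition 6]{BS} applies an estimate for successive functionals to functionals with interlacing supports. We do not see how to justify that step, and we do not use the result. Corollary \ref{spreading} recovers it with a different sequence.

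Section 1 fixes the notation, and Section 2 gives a criterion for an operator to be strictly singular and non-compact. Section 3 collects what we need about mixed Tsirelson spaces. The vectors and functionals are constructed in Section 4, and the operator in Section 5. No result of \cite{MP} is used.

\section{Preliminaries}

Scalars are real. Vectors and functionals are taken from $c_{00}$, with unit vectors $e_i$ and $e_i^*$. The \emph{range} of $x$ is the smallest interval containing $\supp x$. We write $x<y$ if $\max\supp x<\min\supp y$. Zero terms in block sequences are ignored.

Let $\mF,\mG$ be families of finite subsets of $\N$. Successive sets $E_1<\dots<E_d$ are \emph{$\mF$-admissible} if $\{\min E_i:i\le d\}\in\mF$, and a block sequence is $\mF$-admissible if its supports are. The unions of $\mF$-admissible sequences of members of $\mG$ form the family $\mF[\mG]$. Put $\mA_n=\{F:\#F\le n\}$. The Schreier families are $\mS_0=\mA_1$, $\mS_1=\{F:\#F\le\min F\}\cup\{\emptyset\}$ and $\mS_{n+1}=\mS_1[\mS_n]$.

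Throughout, $(\mF_n)$ is either $(\mS_n)$ or $(\mA_n)$, and
$$
r*s=r+s\ \text{ in the case }(\mS_n),\qquad r*s=rs\ \text{ in the case }(\mA_n).
$$
We use freely that the families $\mF_n$ increase with $n$, are compact in $\{0,1\}^\N$, hereditary and spreading, and satisfy $\mF_r[\mF_s]\subset\mF_{r*s}$.

The next lemma is the existence of special convex combinations \cite{AD}. We include the usual proof.

\begin{lemma}\label{scc}
Let $n\ge0$, $\delta>0$, and let $J\subset\N$ be infinite. There is a probability measure $\mu$ on $J$ with $\supp\mu\in\mS_{n+1}$ and $\mu(G)<\delta$ for all $G\in\mS_n$.
\end{lemma}

\begin{proof}
Fix an integer $d>2/\delta$ and assume $\min J\ge d$. For $n=0$ take the uniform measure on $d$ points. For $n\ge1$ choose, by induction, probability measures $\mu_1<\dots<\mu_d$ on $J$, with supports in $\mS_n$, such that $\mu_l(G)<\delta/(2\max\supp\mu_{l-1})$ for $G\in\mS_{n-1}$ and $l\geq 2$. Let $\mu$ be their mean. If $G\in\mS_n$ and $i$ is the first index with $\mu_i(G)>0$, then $G$ is a union of at most $\max\supp\mu_i$ members of $\mS_{n-1}$. Hence $\mu_l(G)<\delta/2$ for $l>i$, and $\mu(G)<1/d+\delta/2<\delta$.
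\end{proof}

We also need the theorem of A. Pe\l czy\'nski and Z. Semadeni \cite{PS}: \emph{if $\Omega$ is a countable compact Hausdorff space, then every infinite-dimensional closed subspace of $C(\Omega)$ contains a copy of $c_0$.}

\section{A criterion for strictly singular non-compact operators}

The following is a variant of the criteria in \cite{Ga}, \cite[Proposition 3.1]{ADT} and \cite[Proposition 2.1]{MP}. The use of \cite{PS} is taken from the last of these.

\begin{proposition}\label{criterion}
Let $X$ and $Z$ be the completions of $c_{00}$ under norms with $\|x\|_\infty\le\|x\|\le\|x\|_Z$, where $\|x\|_Z=\sup_{g\in D}|g(x)|$ for a set $D$ of functionals. Assume that $X$ contains no copy of $c_0$. Let $(x_n)$, $(f_n)$ be block sequences and let $t_1<t_2<\dots$ be integers such that
\begin{enumerate}
\item[(a)] $f_m(x_n)=\delta_{mn}$, and $(x_n)$ and $(e_{t_n})$ are bounded in $Z$;
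\item[(b)] for each $j\in\N$ there is a compact family $\mG_j$ of finite sets which contains $\{n:|g(e_{t_n})|>2^{-j}\}$ for every $g\in D$, and for which
$$
p_j(x):=\sup_{B\in\mG_j}\sum_{n\in B}|f_n(x)|\le j\|x\|,\qquad x\in X .
$$
\end{enumerate}
Then $x\mapsto\sum_nf_n(x)e_{t_n}$ defines a bounded strictly singular non-compact operator on $Z$.
\end{proposition}

\begin{proof}
Let $C=\sup_n\|e_{t_n}\|_Z\ge1$. Every $a\in[0,C]$ satisfies $a\le C\sum_{j\ge1:\,2^{-j}<a}2^{-j}$. Applying this to $a=|g(e_{t_n})|$, $g\in D$, we get
\begin{equation}\label{layers}
\Big\|\sum_nf_n(x)e_{t_n}\Big\|_Z\le C\sum_{j\ge1}2^{-j}p_j(x)\le 2C\|x\|,\qquad x\in c_{00}.
\end{equation}
So the formula defines a bounded operator $T_0:X\to Z$, and \eqref{layers} persists on $X$.

Suppose that $T_0$ is bounded below on an infinite-dimensional closed subspace $Y$. Since $\sum_jj2^{-j}$ converges, \eqref{layers} shows that $\max_{j\le J}p_j$ is an equivalent norm on $Y$ for some $J$. This norm equals $\sup_{h\in\Omega}|h(\cdot)|$, where
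$$
\Omega=\Big\{\sum_{n\in B}\pm f_n:\ B\in\mG_1\cup\dots\cup\mG_J\Big\}.
$$
The set $\Omega$ is countable and bounded in $X^*$. It is weak$^*$ compact, because the families $\mG_j$ are compact and $(f_n)$ is a block sequence. Thus $Y$ embeds in $C(\Omega)$ and so contains $c_0$, a contradiction. Hence $T_0$ is strictly singular.

Let $T$ be the composition of $T_0$ with the formal identity $Z\to X$. It is strictly singular. It is not compact, since $Tx_n=e_{t_n}$ and $\|e_{t_n}-e_{t_m}\|_Z\ge1$ for $n\ne m$.
\end{proof}

\section{Mixed Tsirelson spaces and their norming sets}

Fix a non-increasing null sequence $(\theta_n)\subset(0,1)$ with $\theta_r\theta_s\le\theta_{r*s}$ for all $r,s$. From now on we assume
\begin{equation}\tag{H}\label{H}
\limsup_{m\to\infty}\frac{\theta_{L*m}}{\theta_m}=1\ \text{ for all }L\in\N,\quad\text{and in the case $(\mA_n)$ also }\ n\theta_n\to\infty .
\end{equation}
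In the case $(\mA_n)$ we put $\beta=\inf_nn\theta_n\in(0,1)$.

\begin{lemma}\label{hyp}
Each of the conditions \textup{(S)} and \textup{(A)} implies \eqref{H}. So does \textup{(S)} with $\limsup$ in place of $\liminf$.
\end{lemma}

\begin{proof}
If the upper limit in \eqref{H} is less than $1$ for some $L$, there are $\gamma<1$ and $m_0$ with $\theta_{L*m}\le\gamma\theta_m$ for $m\ge m_0$. In the case $(\mS_n)$ this gives $\theta_{m+jL}/\theta_m\le\gamma^j$ for all $j$ and $m\geq m_0$, which contradicts either form of (S) once $\gamma^j<c$. In the case $(\mA_n)$ it gives $\theta_{L^jm_0}\le\gamma^j$, which contradicts (A) once $L^a\gamma<1$. Finally, (A) with $a=1$ is $n\theta_n\to\infty$.
\end{proof}

\begin{definition}
Let $K\subset c_{00}$ be the smallest set which contains all $\lambda e_i^*$ with $|\lambda|\le1$, and contains $\theta_r(g_1+\dots+g_d)$ whenever $r\in\N$ and $(g_i)$ is an $\mF_r$-admissible sequence in $K$. The space $X=T[(\mF_n,\theta_n)_n]$ is the completion of $c_{00}$ under $\|x\|=\sup_{g\in K}g(x)$.
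\end{definition}

The usual definition starts from $\pm e_i^*$ and gives the same norm. Our $K$ has the convenience of being \emph{solid}: if $g\in K$ and $|h|\le|g|$ coordinatewise, then $h\in K$. In particular, the basis is $1$-unconditional.

A normalized block sequence $(y_i)$ satisfies $\|y_d+\dots+y_{2d-1}\|\ge d\theta_1$ in the case $(\mS_n)$, and $\|y_1+\dots+y_d\|\ge d\theta_d$ in the case $(\mA_n)$. So no normalized block sequence is equivalent to the basis of $c_0$, and $X$ contains no copy of $c_0$.

Let $K_r$ be the set of sums of $\mF_r$-admissible sequences in $K$, and define the norms
$$
|x|_r=\sup_{g\in K_r}g(x),\qquad r\in\N .
$$
They increase with $r$, and
\begin{equation}\label{scale}
|e_i|_r=1,\qquad \|x\|\le|x|_r\le\theta_r^{-1}\|x\| .
\end{equation}

The next lemma is the familiar operation of cutting a tree-analysis at a given order.

\begin{lemma}\label{cut}
Let $m\in\N$, where $m=0$ is also allowed in the case $(\mS_n)$. Every $g\in K$ can be written as $g=\sum_\al c_\al g_\al$, where $0<c_\al\le1$, $(g_\al)$ is an $\mF_m$-admissible sequence in $K$, and for each $\al$
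\begin{enumerate}
\item[(i)] $\supp g_\al$ is a singleton, or
\item[(ii)] $g_\al\in\theta_rK_r$ for some $r$ with $c_\al\theta_r\le\theta_{m+1}$.
\end{enumerate}
In the case $(\mA_n)$ we also have $\sum_\al c_\al\le 2m\theta_m/\beta$.
\end{lemma}

\begin{proof}
We use induction on the construction of $g$, for all $m$ at once. In the case $(\mA_n)$ we first prove the bound $\sum c_\al\le b_m:=\max\{1,\theta_1,2\theta_2,\dots,m\theta_m\}$.

If $g=\lambda e_i^*$, or $g\in\theta_rK_r$ with $r>m$, one term suffices. Otherwise $g=\theta_r\sum_ig_i$ with $r\le m$ and $(g_i)$ $\mF_r$-admissible. Let $m'$ be the largest integer with $r*m'\le m$. Decompose each $g_i$ with parameter $m'$, and multiply the coefficients by $\theta_r$. This works because
$$
\mF_r[\mF_{m'}]\subset\mF_m,\qquad \theta_r\theta_{m'+1}\le\theta_{r*(m'+1)}\le\theta_{m+1},
$$
and, in the case $(\mA_n)$, $r\theta_rb_{m'}\le b_m$.

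It remains to bound $b_m$. We have $1\le m\theta_m/\beta$. For $s\le m$ and $n=\lceil m/s\rceil\le2m/s$ we have $\theta_m\ge\theta_s\theta_n\ge\beta\theta_s/n\ge\beta s\theta_s/(2m)$. Hence $b_m\le2m\theta_m/\beta$.
\end{proof}

The terms $c_\al g_\al$ of type (ii) have coordinates of modulus at most $\theta_{m+1}$. Therefore
\begin{equation}\label{level}
\{i:|g(e_i)|>\theta_{m+1}\}\in\mF_m\qquad\text{for all }g\in K .
\end{equation}

\section{Averages whose period is the reciprocal of the weight}

We begin with the estimate for a single average.

\begin{lemma}\label{average}
For every $R\in\N$ and $\e\in(0,1)$ there are $k,M\in\N$ with $1/M\le\theta_{R*k}$ and the following property. Let $I$ be a set of $M$ integers, and let $(x_{p,j})_{p\in\N,\,j\in I}$ be a block sequence in the lexicographic order, with $\|x_{p,j}\|\le A$ and $|x_{p,j}|_r\le\varphi_j(r)$ for all $p,j,r$. Assume that for each $r\in\N$
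\begin{equation}\label{alt}
\max_{j\in I}\varphi_j(r)\le A\qquad\text{or}\qquad\theta_r\sum_{j\in I}\varphi_j(r)\le A .
\end{equation}
Then there are a finite set $F$ and positive numbers $(a_p)_{p\in F}$ with sum $1$ such that $(x_{p,j})_{p\in F,\,j\in I}$ is $\mF_k$-admissible and
$$
\Big|\sum_{p\in F}a_p\sum_{j\in I}x_{p,j}\Big|_R\le(1+\e)A .
$$
\end{lemma}

\begin{proof}
For $m\in\N$ put $k=R+m+2$ in the case $(\mS_n)$. In the case $(\mA_n)$ put $k=Lm$, where $L\ge18R/(\beta\e)$ is a fixed integer. Let $M=\lceil1/\theta_{R*k}\rceil$. Since $M\theta_m\le\theta_m/\theta_{R*k}+\theta_m$, condition \eqref{H} lets us fix $m$ with
\begin{equation}\label{plateau}
1\le M\theta_m\le1+\e/3 .
\end{equation}

Let $g\in K_R$. Applying Lemma \ref{cut} to each of its summands, write $g=\sum_\al c_\al g_\al$ with $(g_\al)$ $\mF_{R*m}$-admissible. Suppose that $g_\al\in\theta_rK_r$ is of type (ii), and that $W$ is a set of pairs $(p,j)$ in which each $j$ occurs at most $u$ times. Then
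\begin{equation}\label{piece}
c_\al g_\al\Big(\sum_{(p,j)\in W}x_{p,j}\Big)\le c_\al\theta_r\sum_{(p,j)\in W}\varphi_j(r)\le A\max\{\theta_m\#W,\ c_\al u\},
\end{equation}
the two terms of the maximum corresponding to the two alternatives in \eqref{alt}. Write $y_p=\sum_{j\in I}x_{p,j}$. We now choose $F$ and $(a_p)$, independently of $g$, and estimate $g(x)$ for $x=\sum_{p\in F}a_py_p$.

\smallskip
\emph{The case $(\mS_n)$.} Let $t_p=\min\supp y_p$ and $\delta=\e\theta_R/(6M)$. By Lemma \ref{scc} there is a probability measure $\sum_{p\in F}a_p\delta_{t_p}$, with support in $\mS_{R+m+1}$ and contained in $[M,\infty)$, which gives mass less than $\delta$ to every member of $\mS_{R+m}$. For $p\in F$ the sequence $(x_{p,j})_{j\in I}$ is $\mS_1$-admissible, so $(x_{p,j})_{p\in F,\,j\in I}$ is $\mS_k$-admissible.

Call $p\in F$ \emph{bad} if $t_p\le\min\supp g_\al<t_{p+1}$ for some $\al$. After its first element is removed, the set $\{t_p:p\text{ bad}\}$ is a spread of a subset of $\{\min\supp g_\al\}_\al$, and so belongs to $\mS_{R+m}$. Hence the bad $p$ have total mass less than $2\delta$. For these we use $g(y_p)\le MA/\theta_R$, which follows from \eqref{scale}.

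If $p$ is not bad, at most one $g_\al$ meets $\supp y_p$. It starts before $t_p$, so it is of type (ii). Now \eqref{piece}, with $\#W=M$ and $u=1$, gives $g(y_p)\le AM\theta_m$. Altogether
$$
g(x)\le AM\theta_m+2\delta MA/\theta_R\le(1+\e)A .
$$

\smallskip
\emph{The case $(\mA_n)$.} We have $M\le2/\theta_m\le2m/\beta\le k$, so $d=\lfloor k/M\rfloor\ge k/(2M)$. Take $F=\{1,\dots,d\}$ and $a_p=1/d$. There are $dM\le k$ vectors $x_{p,j}$ with $p\in F$, as required.

Let $\nu_\al$ be the number of these vectors whose range meets the range of $g_\al$. They are consecutive, so each $j$ occurs among them at most $\nu_\al/M+1\le\theta_m\nu_\al+1$ times. Hence
$$
c_\al g_\al(y_1+\dots+y_d)\le A(\theta_m\nu_\al+c_\al).
$$
This follows from \eqref{piece} for type (ii), and from $\|x_{p,j}\|\le A$ for type (i). There are at most $Rm$ successive functionals $g_\al$, so $\sum\nu_\al\le dM+Rm$. Also $\sum c_\al\le2Rm\theta_m/\beta$ by Lemma \ref{cut}. Using $d\ge Lm/(2M)$ we obtain
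$$
g(x)\le A\Big(M\theta_m+\frac{3Rm\theta_m}{\beta d}\Big)\le AM\theta_m\Big(1+\frac{6R}{\beta L}\Big)\le(1+\e/3)^2A\le(1+\e)A .\qedhere
$$
\end{proof}

Iterating the lemma gives the vectors and functionals that we need.

\begin{theorem}\label{pairs}
There are sets $P(r)$, $r\in\N$, of pairs $(x,f)\in c_{00}\times K$ such that
\begin{enumerate}
\item $\supp x=\supp f$, $f(x)=1$ and $\|x\|\le2$ for all $(x,f)\in P(r)$;
\item $P(r)$ contains pairs with $\min\supp x$ arbitrarily large, and the supports of all its pairs belong to one family $\mF_s$, with $s$ depending on $r$;
\item $\|\sum_l\pm f_l\|_{X^*}\le1$ for every $\mF_r$-admissible sequence $(f_l)$ of functionals taken from $\bigcup_{r'\ge r}P(r')$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Parameters.} Fix a decreasing sequence $(\e_i)\subset(0,1)$ such that the numbers $A_i=\prod_{j\ge i}(1+\e_j)^2$ are at most $2$. Put $q_1=1$ and $R_0=0$. At step $i\geq 1$ choose $R_i>R_{i-1}$ with
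\begin{equation}\label{R}
q_i\theta_{R_i}\le\e_i,\qquad R_i\ge i*k_1*\dots*k_{i-1}.
\end{equation}
Take $k_i,M_i$ from Lemma \ref{average} for $R_i,\e_i$, and set
$$
q_{i+1}=q_i+M_i,\qquad I_i=\{q_i+1,\dots,q_{i+1}\},\qquad Q_i=\{i,\dots,q_i\}.
$$
Since $q_i\ge i$, all elements of $I_i$ exceed $i$, and $Q_{i+1}$ is the disjoint union of $Q_i\setminus\{i\}$ and $I_i$. One may think of $I_i$ as the set of successors of the node $i$ in a tree enumerated level by level.

\smallskip
\emph{The pairs.} Fix $n\in\N$. We define sets $P_i^n$ by downward induction on $i$. For $i>n$ let $P_i^n=\{(e_t,e_t^*):t\in\N\}$. For $i\le n$ let $P_i^n$ consist of all pairs
\begin{equation}\label{def}
x=\sum_{p\in F}a_p\sum_{j\in I_i}x_{p,j},\qquad f=\frac1{M_i}\sum_{j\in I_i}\sum_{p\in F}f_{p,j}
\end{equation}
such that $(x_{p,j},f_{p,j})\in P_j^n$, the sequence $(x_{p,j})$ is $\mF_{k_i}$-admissible in the lexicographic order, the $a_p$ are positive with sum $1$, and $|x|_{R_i}\le A_i$.

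By induction, such a pair satisfies $f\in K$ (as $1/M_i\le\theta_{k_i}$), $f(x)=1$, and $\supp x=\supp f\in\mF_{k_i*\dots*k_n}$. We put $P(r)=P_1^{q_r}$. Then (1) and the second half of (2) hold.

\smallskip
\emph{Existence.} We show by downward induction on $i$ that $P_i^n$ contains pairs supported arbitrarily far out. Let $i\le n$, and assume this for all larger indices. For $j>i$ put
$$
\varphi_j(r)=\sup\{|x|_r:(x,f)\in P_j^n\}.
$$
The definition, \eqref{scale} and the triangle inequality give
\begin{equation}\label{phi}
\varphi_j(r)\le A_j\ \text{ if }r\le R_j,\qquad \theta_r\varphi_j(r)\le A_j,\qquad \varphi_j(r)\le\sum_{l\in I_j}\varphi_l(r).
\end{equation}
(For $j>n$ these are trivial, since $\varphi_j=1$.) By the last inequality, $\sum_{j\in Q_s}\varphi_j(r)$ is non-decreasing in $s\ge i+1$.

We check \eqref{alt} for $I=I_i$ and $A=(1+\e_i)A_{i+1}$. If $r\le R_{i+1}$, the first alternative holds. Otherwise $R_s<r\le R_{s+1}$ for some $s\ge i+1$. As $I_i\subset Q_{i+1}$, we get from \eqref{phi} and \eqref{R}
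$$
\theta_r\sum_{j\in I_i}\varphi_j(r)\le\theta_r\varphi_s(r)+\theta_r\sum_{j=s+1}^{q_s}\varphi_j(r)\le A_{i+1}+\theta_{R_s}q_sA_{i+1}\le A .
$$
So Lemma \ref{average} applies to any block sequence $(x_{p,j})_{p\in\N,\,j\in I_i}$ with $x_{p,j}$ taken from $P_j^n$. Since $(1+\e_i)A=A_i$, it yields a pair in $P_i^n$, supported as far out as we wish. This proves (2).

\smallskip
\emph{Sums of functionals.} By unconditionality we may omit the signs in (3). Fix $r$, and say that $f$ has \emph{type} $i$ if it comes from $P_i^n$ for some $n\ge q_r$. Let $s_i=r*k_1*\dots*k_{i-1}$, so that $s_1=r$. We prove by downward induction on $i\le q_r$ that
$$
\|h\|_{X^*}\le1\ \text{ if $h$ is the sum of an $\mF_{s_i}$-admissible sequence of functionals of type $i$.}
$$
The case $i=1$ gives (3). Expand each summand of $h$ by \eqref{def}. The resulting functionals $f_{p,j}$, taken together, are $\mF_{s_i*k_i}$-admissible.

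If $r\le i\le q_r$, then $s_i\le R_i$ by \eqref{R}. Hence $h\in M_i^{-1}K_{R_i*k_i}\subset K$.

If $i<r$, collect the terms by type to get $h=M_i^{-1}\sum_{j\in I_i}h_j$. For $j\in I_i$ we have $i<j\le q_r$, and $h_j$ is the sum of an $\mF_{s_i*k_i}$-admissible sequence of functionals of type $j$. Since $s_i*k_i=s_{i+1}\le s_j$, the inductive hypothesis gives $\|h_j\|_{X^*}\le1$. As $\#I_i=M_i$, the functional $h$ is the mean of the $h_j$, and so $\|h\|_{X^*}\le1$.
\end{proof}

\begin{corollary}\label{spreading}
The dual $X^*$ contains a block sequence $(f_n)$ such that
$$
\tfrac12\max_{n\in F}|a_n|\le\Big\|\sum_{n\in F}a_nf_n\Big\|_{X^*}\le\max_{n\in F}|a_n|
$$
for all scalars $(a_n)$, whenever $F\in\mF_r$ and $r\le\min F$. Thus $X^*$ has a $c_0^\omega$-spreading model in the case $(\mS_n)$, and a $c_0$-spreading model in the case $(\mA_n)$.
\end{corollary}

\begin{proof}
Take successive pairs $(x_n,f_n)\in P(n)$. Then $\min\supp f_n\ge n$, so $(f_n)_{n\in F}$ is $\mF_r$-admissible. Apply (1) and (3) of Theorem \ref{pairs}.
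\end{proof}

This covers Schlumprecht space, where $\theta_n=1/\log_2(n+1)$, since replacing $\theta_1=1$ by $\theta_2$ does not change its norm.

\section{The operator on spaces built on $X$}

We recall the spaces considered in \cite{MP}. Fix a set $\Lambda\subset\N$, numbers $(\rho_l)_{l\in\Lambda}\subset(0,1]$, and an injective map $\sigma$ from a set of finite block sequences into $\N$. For $D\subset c_{00}$, let $D_n$ be the set of all $\theta_n(g_1+\dots+g_d)$, where $(g_i)$ is an $\mF_n$-admissible sequence in $D$. For $l\in\Lambda$, let $D_l^\sigma$ be the set of restrictions to intervals of all $\rho_l(g_1+\dots+g_d)$, where $(g_i)$ is an $\mF_l$-admissible sequence in $D$ with
$$
g_1\in\bigcup_nD_n,\qquad g_{i+1}\in D_{\sigma(g_1,\dots,g_i)}\ \text{ for }i<d .
$$
Let $D\subset c_{00}$ be a symmetric subset of the unit ball of $\ell_\infty$ such that
$$
\{\pm e_i^*\}_i\cup\bigcup_nD_n\ \subset\ D\ \subset\ \{\pm e_i^*\}_i\cup\bigcup_nD_n\cup\bigcup_{l\in\Lambda}D_l^\sigma .
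$$
The space $X_D$ is the completion of $c_{00}$ under $\sup_{g\in D}g(x)$. The normalizations $\rho_l\le1$ and $\|g\|_\infty\le1$ are tacit in \cite{MP}. The further conditions imposed there on $(\rho_l)$ will not be needed. For $\Lambda=\emptyset$ we may take $X_D=X$.

The next lemma gives weak forms of the properties (D1)--(D3) of \cite{MP}. Earlier versions of (Z3) are in \cite{AS} and \cite{P}.

\begin{lemma}\label{XD}
The space $Z=X_D$ has the following properties.
\begin{enumerate}
\item[(Z1)] $\|x\|\le\|x\|_Z$ for all $x\in c_{00}$.
\item[(Z2)] For every $\e>0$ there are $N,r$ such that $\{i\ge N:|g(e_i)|>\e\}\in\mF_r$ for all $g\in D$.
\item[(Z3)] There is $C$ such that for every $r$ there is $N$ for which $\|x\|_Z\le C\|x\|$ whenever $\supp x\in\mF_r$ and $\min\supp x\ge N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (Z1) holds because $D$ contains the usual norming set of $X$.

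Fix $\e>0$. As $\sigma$ is injective, only finitely many sequences satisfy $\theta_{\sigma(g_1,\dots,g_i)}>\e$. Choose $N$ beyond the supports of all their terms. We claim that for every $g\in D$ there is $h\in K$ with
\begin{equation}\label{dom}
|g(e_i)|\le\max\{|h(e_i)|,\e\}\qquad\text{for all }i\ge N .
\end{equation}
Since $K$ is solid, we can always arrange that $\supp h\subset\supp g$. It suffices to prove \eqref{dom} with $\max\{\e,\theta_1^\nu\}$ in place of $\e$, for every $\nu\ge0$. For $\nu=0$ take $h=0$. To pass from $\nu$ to $\nu+1$, consider three cases.
\begin{itemize}
\item If $g=\pm e_i^*$, take $h=g$.
\item If $g=\theta_n\sum g_i\in D_n$, take $h=\theta_n\sum h_i$, where $h_i$ corresponds to $g_i$ and $\nu$.
\item If $g$ is a restriction of $\rho_l\sum g_i$ as in the definition of $D_l^\sigma$, let $g_u$ be the first term whose support meets $[N,\infty)$. (If there is none, take $h=0$.) By the choice of $N$, all later terms satisfy $\|g_i\|_\infty\le\e$. Since $g_u\in\bigcup_nD_n$, we can take the $h$ that the previous case provides for $g_u$.
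\end{itemize}
This proves the claim.

Now (Z2) follows from \eqref{dom} and \eqref{level}. For (Z3) use \eqref{dom} with $\e=\theta_r$. If $\supp x\in\mF_r$ and $\min\supp x\ge N$, then $|g(x)|\le\|x\|+\theta_r\|x\|_{\ell_1}\le2\|x\|$ for all $g\in D$.
\end{proof}

\begin{theorem}\label{main}
Let $X=T[(\mF_n,\theta_n)_n]$, where $(\theta_n)\subset(0,1)$ is non-increasing and null, $\theta_r\theta_s\le\theta_{r*s}$, and \eqref{H} holds. Let $Z$ be the completion of $c_{00}$ under a norm $\sup_{g\in D}|g(x)|$ satisfying \textup{(Z1)--(Z3)}. Then there is a bounded strictly singular non-compact operator on $Z$.

In particular, under either of the conditions \textup{(S)} and \textup{(A)}, every space $X_D$ admits such an operator.
\end{theorem}

\begin{proof}
Let $N_j,r_j$ be given by (Z2) for $\e=2^{-j}$. We may assume that both sequences increase. By Theorem \ref{pairs}(2) we can choose successive pairs $(x_n,f_n)\in P(r_n)$ so far out that $t_n:=\min\supp f_n\ge N_n$ and (Z3) applies to all vectors supported in $\supp x_n$. Then $\|x_n\|_Z\le2C$ and $\|e_{t_n}\|_Z\le C$, so condition (a) of Proposition \ref{criterion} holds.

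For condition (b) take the compact families
$$
\mG_j=\big\{B\subset\N:\ \{t_n:n\in B,\ n\ge j\}\in\mF_{r_j}\big\}.
$$
By (Z2), $\mG_j$ contains $\{n:|g(e_{t_n})|>2^{-j}\}$ for every $g\in D$. If $B\in\mG_j$, then $(f_n)_{n\in B,\,n\ge j}$ is $\mF_{r_j}$-admissible, and Theorem \ref{pairs}(3) gives
$$
\sum_{n\in B}|f_n(x)|\le(j-1)\|x\|+\|x\|=j\|x\| .
$$
Since $X$ contains no copy of $c_0$, Proposition \ref{criterion} shows that $Tx=\sum_nf_n(x)e_{t_n}$ is the required operator. The last assertion follows from Lemmas \ref{hyp} and \ref{XD}.
\end{proof}

\begin{remark}
The inclusions $D_n\subset D$ were used only for (Z1). So the theorem also applies when they are assumed only for a set of indices $n$ whose operations already generate the norm of $X$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} G. Androulakis and Th. Schlumprecht, \emph{Strictly singular, non-compact operators exist on the space of Gowers and Maurey}, J. London Math. Soc. (2) 64 (2001), 655--674.

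\bibitem{AD} S.A. Argyros and I. Deliyanni, \emph{Examples of asymptotic $\ell_1$ Banach spaces}, Trans. Amer. Math. Soc. 349 (1997), 973--995.

\bibitem{ADT} S.A. Argyros, I. Deliyanni and A. Tolias, \emph{Strictly singular non-compact diagonal operators on HI spaces}, arXiv:0807.2388.

\bibitem{AH} S.A. Argyros and R. Haydon, \emph{A hereditarily indecomposable $\mathcal{L}_\infty$-space that solves the scalar-plus-compact problem}, Acta Math. 206 (2011), 1--54.

\bibitem{BS} K. Beanland and F. Sanacory, \emph{Spreading models in the duals of Schlumprecht-type spaces}, arXiv:0910.4400.

\bibitem{Ga} I. Gasparis, \emph{Strictly singular non-compact operators on hereditarily indecomposable Banach spaces}, Proc. Amer. Math. Soc. 131 (2003), 1181--1189.

\bibitem{Go} W.T. Gowers, \emph{A remark about the scalar-plus-compact problem}, in: Convex Geometric Analysis, MSRI Publications 34, 1998.

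\bibitem{GM} W.T. Gowers and B. Maurey, \emph{The unconditional basic sequence problem}, J. Amer. Math. Soc. 6 (1993), 851--874.

\bibitem{KL} D. Kutzarova and P.K. Lin, \emph{Remarks about Schlumprecht space}, Proc. Amer. Math. Soc. 128 (2000), 2059--2068.

\bibitem{LT} D.H. Leung and W.K. Tang, \emph{$\ell^1$-spreading models in mixed Tsirelson space}, arXiv:math/0303375.

\bibitem{MP} A. Manoussakis and A. Pelczar-Barwacz, \emph{Strictly singular non-compact operators on a class of HI spaces}, arXiv:1203.0243.

\bibitem{MP2} A. Manoussakis and A. Pelczar-Barwacz, \emph{Small operator ideals on the Schlumprecht and Schreier spaces}, arXiv:2008.12362.

\bibitem{P} A. Pelczar-Barwacz, \emph{Strictly singular operators in asymptotic $\ell_p$ Banach spaces}, arXiv:1109.5874.

\bibitem{PS} A. Pe\l czy\'nski and Z. Semadeni, \emph{Spaces of continuous functions (III)}, Studia Math. 18 (1959), 211--222.

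\bibitem{S} Th. Schlumprecht, \emph{An arbitrarily distortable Banach space}, Israel J. Math. 76 (1991), 81--95.

\end{thebibliography}
\end{document}
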